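# A Short Proof of the Complexity of Verifying Strategic Abilities in Succinct Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Mittelmann, Murano and Thielscher recently classified succinct model checking for strategic logics with imperfect information and memoryless strategies. The problem is $\mathsf{AEXP}(\mathrm{poly})$-complete for epistemic strategy logic, with or without partial binding. It is $\mathsf P^{\mathsf{NEXP}}$-complete for objective ATL and ATL\*, and for subjective Coalition Logic, ATL and ATL\*. We give a shorter, self-contained proof. One transition system yields all the lower bounds, and the $\mathsf P^{\mathsf{NEXP}}$ upper bound follows by counting states. The proof also shows that $\mathsf P^{\mathsf{NEXP}}$-hardness holds for a fixed formula with two unnested coalition modalities.

## 1 Introduction

Coalition Logic (CL), Alternating-time Temporal Logic (ATL) and epistemic Strategy Logic (SLK) describe what groups of agents can enforce. A model checker for these logics usually receives a symbolic description of a system whose state space is exponentially larger. Complexity with respect to such descriptions was studied by van der Hoek, Lomuscio and Wooldridge [12] for perfect information, and by Huang, Chen and Su [13] for imperfect information.

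He, Mittelmann, Murano and Thielscher [10] determined the exact bounds for uniform memoryless strategies, correcting a claim of [13]. They showed that SLK and its partial-binding extension SLKP are $\mathsf{AEXP}(\mathrm{poly})$-complete, and that five ATL-style logics are $\mathsf P^{\mathsf{NEXP}}$-complete. Most of their argument concerns the second result. Its lower bounds simulate adaptive oracle queries one after another, using nested formulas and multi-stage systems. Its upper bound relies on Malizia's characterisations of $\mathsf P^{\mathsf{NEXP}}$ [16].

We reprove both results, with two simplifications. First, the queries need not be simulated in order. A succinct system can have an initial state for every sequence of oracle answers, and a single implication can say that the sequence is either wrong or leads to acceptance. Second, an algorithm need not learn which states satisfy a subformula. It suffices to learn how many do, and this number has polynomially many bits. Both ideas have precedents in other settings [6, 11], discussed in Section 6. Table 1 compares the two proofs.

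| Step | Proof in [10] | Proof here |
|---|---|---|
| $\mathsf P^{\mathsf{NEXP}}$ membership | rounds of parallel queries, and results of [16] on Hausdorff classes | one binary search |
| Starting point for hardness | cited completeness results, with Ackermann and Tseitin transformations | machine computations, encoded directly |
| Systems constructed | three | one |
| $\mathsf P^{\mathsf{NEXP}}$-hard formulas | unbounded nesting, analysed by two inductions | fixed, without nesting |

*Table 1: Ingredients of the two proofs.*

Beyond textbook facts about Turing machines, we use only the standard algorithm for LTL model checking. Sections 2–4 fix the systems and logics, following [10]. Section 5 contains the proofs, Section 6 discusses earlier work, and Section 7 concludes.

## 2 Preliminaries

Write $\mathrm{Val}(V)$ for the set of Boolean valuations of $V$, and $V'$ for a next-state copy of $V$.

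**Definition 1.** A *succinct transition system* $\mathcal S$ consists of:

- a finite set $\mathit{Var}$ of Boolean variables, which are also the atomic propositions;
- a finite set of agents, each agent $a$ having a set of observed variables and a non-empty, explicitly listed set $\mathit{Act}_a$ of actions, with a variable $\mathsf{act}_{a,\alpha}$ meaning that $a$ plays $\alpha$;
- for each agent, a Boolean protocol formula over its observed variables and its action variables;
- a Boolean formula $\mathit{Init}$ over $\mathit{Var}$, and a Boolean formula $\mathit{Trn}$ over $\mathit{Var}$, $\mathit{Var}'$ and the action variables.

States are valuations of $\mathit{Var}$. The formulas specify the legal actions, the initial states and the transitions. We write $S$ for the set of reachable states, and $s\sim_a t$ when $s,t\in S$ agree on the variables observed by $a$. At each reachable state, every agent must have a legal action and every legal joint action must have a successor. The system is *deterministic* if this successor is always unique.

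In [10, 13], the variables and the formulas $\mathit{Init}$ and $\mathit{Trn}$ are further divided between the environment and the agents. This does not affect our proofs. The lower bounds use only the environment part. The upper bounds use only the fact that the explicit system, including $S$, can be built in exponential time.

The class $\mathsf{AEXP}(\mathrm{poly})$ consists of the languages decided by alternating machines [4] in time $2^{\mathrm{poly}}$ with polynomially many alternations. Reductions are polynomial-time and many-one.

**Fact 1** (Vardi and Wolper [18]). *Given a finite labelled graph $G$, a vertex $s$ and an LTL formula $\psi$, one can decide in deterministic time $\mathrm{poly}(|G|)\cdot2^{O(|\psi|)}$ whether some, or every, infinite path from $s$ satisfies $\psi$.*

## 3 Epistemic Strategy Logic with Partial Binding

State and path formulas of SLKP are given by
$$
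\begin{aligned}
\varphi&::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\!\langle x\rangle\!\rangle\varphi\mid(a,x)\varphi\mid(a,?)\varphi\mid\mathsf E_A\varphi\mid\mathsf D_A\varphi\mid\mathsf C_A\varphi\mid\mathbf E\psi,\\
\psi&::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid\mathbf X\psi\mid\psi\,\mathbf U\,\psi,
\end{aligned}
$$
where $x$ is a strategy variable, quantified at most once, and $A$ is a non-empty set of agents. We put $[\![x]\!]=\neg\langle\!\langle x\rangle\!\rangle\neg$ and $\mathbf F\psi=\top\,\mathbf U\,\psi$.

A *strategy* maps $S$ to actions. It is *uniform for $a$* if it always selects an action legal for $a$ and is constant on each $\sim_a$-class. An *assignment* $\chi$ is a partial map from agents and strategy variables to strategies. Its *outcomes* from $s$ are the infinite plays from $s$ in which the agents in its domain follow their strategies and the others choose any legal actions.

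Formulas are evaluated at a pair $(\chi,s)$, as follows.

- $\langle\!\langle x\rangle\!\rangle\varphi$ holds if $\varphi$ holds under $\chi[x\mapsto\sigma]$ for some $\sigma$ that is uniform for every agent $a$ such that $(a,x)$ occurs in $\varphi$.
- $(a,x)\varphi$ evaluates $\varphi$ under $\chi[a\mapsto\chi(x)]$, and $(a,?)\varphi$ evaluates it with $a$ removed from the domain of $\chi$.
- $\mathsf E_A\varphi$, $\mathsf D_A\varphi$ and $\mathsf C_A\varphi$ require $\varphi$, under $\chi$, at all states related to $s$ by, respectively, the union, the intersection and the transitive closure of the union of the relations $\sim_a$, $a\in A$.
- $\mathbf E\psi$ holds if some outcome of $\chi$ from $s$ satisfies $\psi$, with state subformulas evaluated under $\chi$.

Boolean and temporal operators have their usual meaning.

**Definition 2.** For a logic $\mathcal L$, the problem $\mathrm{SMC}(\mathcal L)$ takes a succinct system $\mathcal S$ and a sentence $\varphi\in\mathcal L$. It asks whether $\mathcal S\models\varphi$, that is, whether $\varphi$ holds at every initial state under the empty assignment.

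## 4 Syntactic Fragments of SLKP

**SLK.** In this fragment [3], systems are deterministic, there is no unbinding, and all agents are bound whenever a temporal operator is evaluated. Each temporal operator is implicitly preceded by $\mathbf E$.

**ATL\*.** State formulas are Boolean combinations of atoms and *coalition formulas* $\langle\!\langle A\rangle\!\rangle^o\psi$ and $\langle\!\langle A\rangle\!\rangle^s\psi$, with path formulas $\psi$ built as above. A *profile* for $A$ gives each member of $A$ a strategy uniform for that member.

The objective formula $\langle\!\langle A\rangle\!\rangle^o\psi$ holds at $s$ if, for some profile for $A$, all outcomes from $s$ satisfy $\psi$. The subjective formula $\langle\!\langle A\rangle\!\rangle^s\psi$ requires one profile to achieve this from every state in
$$\mathrm{Alt}_A(s)=\{t\in S: t\sim_a s\text{ for some }a\in A\}.$$
A nested coalition formula chooses its profile afresh, so its truth depends only on the state.

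ATL allows only the objectives $\mathbf X\varphi$ and $\varphi_1\mathbf U\varphi_2$, and CL only $\mathbf X\varphi$. A subscript $o$ or $s$ restricts a logic to the corresponding modality.

## 5 Complexity of Succinct Model Checking

We first express computations as local tests and build a system that runs such tests. We then prove the two completeness theorems.

### 5.1 Local Tests

A *test* has a set $Z$ of parameter variables, a non-empty set $Y$ of question variables, and *provers* $P_1,\dots,P_m$. Prover $P_i$ has a finite action set $\mathit{Act}_{P_i}$ and a *view* $D_i\subseteq Y$. The test itself is a Boolean formula $\Phi$ over $Z$, $Y$ and the provers' action variables.

A *table* for $P_i$ is a map $f_i:\mathrm{Val}(D_i)\to\mathit{Act}_{P_i}$. Given tables $f=(f_1,\dots,f_m)$, a parameter $z\in\mathrm{Val}(Z)$ and a question $y\in\mathrm{Val}(Y)$, let $\Phi[z,y,f]$ be the value of $\Phi$ when each $P_i$ plays $f_i(y|_{D_i})$. We say that $f$ *passes* $\Phi$ at $z$ if $\Phi[z,y,f]$ is true for all $y$. The test is *passable* at $z$ if some $f$ passes it there.

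The next lemma is a form of the Cook–Levin construction [5]; see also [9, 15, 17].

**Lemma 1.** *Let $K\subseteq\{0,1\}^*$ be in $\mathsf{AEXP}(\mathrm{poly})$. Given $\ell$ in unary, one can compute in polynomial time a test $\Phi$ with $\ell$ parameter variables, and quantifiers $Q_1,\dots,Q_m$, such that for all $z\in\{0,1\}^\ell$,*
$$z\in K\iff Q_1f_1\cdots Q_mf_m:\ f\text{ passes }\Phi\text{ at }z.$$
*If $K\in\mathsf{NEXP}$, one can take $m=3$ and all quantifiers existential.*

*Proof.* Take an alternating machine for $K$ with binary branching. On inputs of length $\ell$, let it run for fewer than $N=2^n$ steps, in $k$ alternating blocks of types $Q_1,\dots,Q_k$. Here $k$ and $n$ are polynomial in $\ell$, and $N>\ell$. For $K\in\mathsf{NEXP}$ there is one existential block.

Record the choices of block $i$ in a string $F_i\in\{0,1\}^N$. A deterministic polynomial-time one-tape machine $M$ can replay the run from these strings. Hence
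$$z\in K\iff Q_1F_1\cdots Q_kF_k:\ M\text{ accepts }z\,\#^{N-\ell}F_1\cdots F_k.\tag{1}$$

Choose $r\ge n$, polynomial in $\ell$, so that $M$ uses fewer than $2^r$ steps and cells on these inputs. Index the cells modulo $2^r$, and let a halting configuration repeat. The run of $M$ is then an array $R(t,j)$, $0\le t,j<2^r$, over a fixed alphabet $\Sigma$. An entry records the symbol in cell $j$ at time $t$, together with the state if the head is there. For a fixed function $\delta$,
$$R(t+1,j)=\delta\bigl(R(t,j-1),R(t,j),R(t,j+1)\bigr).$$

A question consists of two positions $(t,j)$ and $(u,h)$, written in binary. There are $m=k+2$ provers, and $Q_{k+1}=Q_{k+2}=\exists$.

- For $i\le k$, prover $P_i$ sees the last $n$ bits of $j$ and plays a bit. We identify its table with $F_i$.
- Prover $P_{k+1}$ sees $(t,j)$ and plays $a\in\Sigma$.
- Prover $P_{k+2}$ sees $(u,h)$ and plays $b=(b_{-1},b_0,b_1)\in\Sigma^3$.

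The formula $\Phi$ is the conjunction of four conditions:

1. If $t=0$, then $a$ is entry $j$ of the initial configuration. This entry is determined by $z$ and $j$ when $j<N$. It is the bit played by $P_i$ when $iN\le j<(i+1)N$ with $1\le i\le k$, and is blank otherwise.
2. For each $d\in\{-1,0,1\}$: if $t=u$ and $j\equiv h+d\pmod{2^r}$, then $a=b_d$.
3. If $t=u+1$ and $j=h$, then $a=\delta(b)$.
4. The symbol $a$ does not contain the rejecting state.

These conditions involve $O(\ell+k)$ comparisons and increments of $r$-bit numbers, so $\Phi$ can be written in polynomial time.

Fix $z,F_1,\dots,F_k$. Condition 2 forces the table of $P_{k+2}$ to list the consecutive triples in the table of $P_{k+1}$. Conditions 1 and 3 then force the latter to equal $R$, row by row. Conversely, $R$ and its triples satisfy conditions 1–3. They satisfy condition 4 exactly when $M$ accepts. The lemma now follows from (1). ∎

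### 5.2 A System for Two Tests

Let $\Phi_0,\Phi_1$ be tests with the same parameter variables, question variables, provers and views. We define a system $\mathcal S(\Phi_0,\Phi_1)$ with variables $Z\cup Y\cup\{\mathsf{on},\mathsf{win}_0,\mathsf{win}_1\}$.

Its agents are the provers and, for each $v\in Y$, a *challenger* $C_v$ with actions $\{0,1\}$. All actions are always legal. Every agent observes $Z$ and $\mathsf{on}$, and $P_i$ also observes $D_i$. Finally,
$$
\begin{aligned}
\mathit{Init}&=\neg\mathsf{win}_0\wedge\neg\mathsf{win}_1,\\
\mathit{Trn}&=\mathsf{on}'\wedge\bigwedge_{v\in Z}(v'\leftrightarrow v)\wedge\bigwedge_{v\in Y}(v'\leftrightarrow\mathsf{act}_{C_v,1})\wedge\bigwedge_{c\in\{0,1\}}\bigl(\mathsf{win}_c'\leftrightarrow(\mathsf{on}\wedge\Phi_c)\bigr).
\end{aligned}
$$
Thus the parameter never changes. In each step, the provers answer the stored question and the challengers choose the next one.

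The system is deterministic and has polynomial size. Every valuation of $Z\cup Y\cup\{\mathsf{on}\}$ occurs in an initial state. On the states with parameter $z$ and $\mathsf{on}$ true, a uniform strategy of $P_i$ is a table, which we call its *table at $z$*. Every table arises in this way.

Let $P=\{P_1,\dots,P_m\}$, fix one challenger $C$, and put $P^+=P\cup\{C\}$.

**Lemma 2.** *Let $s$ be an initial state with parameter $z$, and let $c\in\{0,1\}$.*

*(a) If $\mathsf{on}$ is false at $s$, then $\langle\!\langle P\rangle\!\rangle^o\mathbf F\,\mathsf{win}_c$ holds at $s$ iff $\Phi_c$ is passable at $z$.*

*(b) If $\mathsf{on}$ is true at $s$, then $\langle\!\langle P^+\rangle\!\rangle^s\mathbf X\,\mathsf{win}_c$ holds at $s$ iff $\Phi_c$ is passable at $z$.*

*Proof.* Fix a profile, and let $f$ be the provers' tables at $z$. We show that the profile achieves the objective iff $f$ passes $\Phi_c$ at $z$.

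(a) In any outcome $s_0s_1\cdots$ from $s$, the flag $\mathsf{win}_c$ is false at $s_0$ and $s_1$. For $i\ge1$, its value at $s_{i+1}$ is $\Phi_c[z,y_i,f]$, where $y_i$ is the question stored in $s_i$. If $f$ passes, then $\mathsf{win}_c$ holds at $s_2$. If $f$ fails on some $y$, the challengers can play $y$ forever, and $\mathsf{win}_c$ never holds.

(b) All members of $P^+$ observe $Z$ and $\mathsf{on}$, and $C$ observes nothing else. So $\mathrm{Alt}_{P^+}(s)$ consists of the reachable states with parameter $z$ and $\mathsf{on}$ true. Every question $y$ occurs in such a state. The next value of $\mathsf{win}_c$ there is $\Phi_c[z,y,f]$, whatever the challengers play. ∎

### 5.3 Complexity Results

**Theorem 1.** *$\mathrm{SMC}(\mathrm{SLKP})$ and $\mathrm{SMC}(\mathrm{SLK})$ are $\mathsf{AEXP}(\mathrm{poly})$-complete. Hardness holds without epistemic operators and without $\mathbf U$.*

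*Proof.* **(Membership)** It suffices to treat SLKP. Build the explicit system. An alternating machine verifies a claim "$\varphi$ has truth value $\beta$ at $(\chi,s)$" as follows.

- If $\varphi=\langle\!\langle x\rangle\!\rangle\theta$, choose a strategy $\sigma$, existentially if $\beta$ is true and universally otherwise. If $\sigma$ lacks the required uniformity, reject in the first case and accept in the second. Otherwise continue with $\theta$ and $\chi[x\mapsto\sigma]$.
- If $\varphi$ begins with a binding or an unbinding, update $\chi$ and continue.
- In every other case, guess the truth value under $\chi$ of each maximal proper state subformula at each state. From these values compute that of $\varphi$ at $s$, using Fact 1 on the graph restricted by $\chi$ when $\varphi=\mathbf E\psi$. Reject if the result is not $\beta$. Otherwise choose one guessed value universally and verify it, accepting if there is none.

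Correctness follows by induction on $\varphi$. Each call takes exponential time, makes at most two alternations, and passes to a proper subformula. Start by claiming that the input sentence is true at a universally chosen initial state under the empty assignment.

**(Hardness)** Let $L\in\mathsf{AEXP}(\mathrm{poly})$ and let $w$ be an input. Apply Lemma 1 to $L$ with $\ell=|w|$, and substitute $w$ for the parameter variables. This gives a test $\Phi$ without parameters. Enumerate the challengers of $\mathcal S(\Phi,\Phi)$ as $C_1,\dots,C_q$, and consider the SLK sentence
$$\widehat Q_1\cdots\widehat Q_m\,[\![u_1]\!]\cdots[\![u_q]\!]\,(P_1,x_1)\cdots(P_m,x_m)(C_1,u_1)\cdots(C_q,u_q)\,\mathbf{XX}\,\mathsf{win}_0.$$
Here $\widehat Q_i$ is $\langle\!\langle x_i\rangle\!\rangle$ if $Q_i=\exists$, and $[\![x_i]\!]$ otherwise.

From any initial state, the first step makes $\mathsf{on}$ true and stores the challengers' question $y$. The second sets $\mathsf{win}_0$ to the value of $\Phi$ on $y$ and the provers' tables. The variables $x_i$ thus range over all tables, and the variables $u_j$ over all questions. By Lemma 1, the sentence holds iff $w\in L$. ∎

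We now turn to the coalition logics.

**Theorem 2.** *$\mathrm{SMC}(\mathcal L)$ is $\mathsf P^{\mathsf{NEXP}}$-complete for each $\mathcal L\in\{\mathrm{ATL}_o,\mathrm{ATL}^*_o,\mathrm{CL}_s,\mathrm{ATL}_s,\mathrm{ATL}^*_s\}$. Hardness holds on deterministic systems for one fixed formula without nested modalities.*

*Proof.* **(Membership)** Let $\varphi$ be an ATL\* formula, possibly using both modalities. List its coalition subformulas as $\varphi_1,\dots,\varphi_k$, inner ones first, and let $S_i\subseteq S$ be the set of states satisfying $\varphi_i$.

Call a tuple $T=(T_1,\dots,T_k)$ of subsets of $S$ *supported* if, for each $i$, the following holds: every state of $T_i$ satisfies $\varphi_i$ when each maximal proper coalition subformula $\varphi_j$ of $\varphi_i$ is read as an atom true exactly on $T_j$. The *weight* of $T$ is the integer with digits $|T_1|,\dots,|T_k|$ in base $2^{|\mathit{Var}|+1}$, most significant digit first. It has polynomially many bits.

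*The tuple $(S_1,\dots,S_k)$ is the unique supported tuple of maximum weight.* It is clearly supported. Let $T$ be another supported tuple, and let $i$ be the first index with $T_i\ne S_i$. The subformulas of $\varphi_i$ are then read correctly, so $T_i\subsetneq S_i$. The first digit at which the two weights differ is therefore smaller for $T$.

Given $\mathcal S$, $\varphi$ and a binary integer $W$, consider two questions:

1. Is there a supported tuple of weight at least $W$?
2. Is there such a tuple for which $\varphi$ holds at all initial states, when its maximal coalition subformulas $\varphi_i$ are read as atoms true exactly on $T_i$?

Both are in $\mathsf{NEXP}$. Build the explicit system, and guess $T$ together with a profile for each $i$ and each $s\in T_i$. Check that each profile is uniform. Then use Fact 1 to check that it achieves the objective of $\varphi_i$, now an LTL formula, from $s$ or from all of $\mathrm{Alt}_A(s)$, as the modality requires. The remaining checks are direct.

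Binary search with question 1 finds the maximum weight in polynomially many queries. For this $W$, question 2 asks exactly whether $\mathcal S\models\varphi$.

**(Hardness)** It suffices to treat $\mathrm{ATL}_o$ and $\mathrm{CL}_s$. Let $L$ be decided by a deterministic machine with an oracle $O\in\mathsf{NEXP}$. We may assume that, whatever answers it receives, it halts within $p(|w|)$ steps on input $w$, for an increasing polynomial $p$.

For $z\in\{0,1\}^{p(|w|)}$, the *$z$-run* on $w$ is the run in which the $i$-th query receives the answer $z_i$. Define a language $K$ on words $wzc$, with $c\in\{0,1\}$, by
$$
\begin{aligned}
wz0\in K&\iff\text{the $z$-run rejects, and every query answered yes is in }O,\\
wz1\in K&\iff\text{some query answered no in the $z$-run is in }O.
\end{aligned}
$$
The length of $wzc$ determines $|w|$, and both conditions require only positive certificates for $O$. Hence $K\in\mathsf{NEXP}$. Moreover, $wz0\in K$ and $wz1\notin K$ together say exactly that the $z$-run rejects and all its answers are correct. Therefore
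$$w\in L\iff\forall z\,\bigl(wz0\in K\ \Rightarrow\ wz1\in K\bigr).\tag{2}$$

Apply Lemma 1 to $K$ with $\ell=|w|+p(|w|)+1$. Substitute $w$ for the first $|w|$ parameter variables and $c$ for the last. This gives three-prover tests $\Phi_0,\Phi_1$ such that $\Phi_c$ is passable at $z$ iff $wzc\in K$. Put
$$
\begin{aligned}
\theta_o&=\neg\mathsf{on}\to\bigl(\langle\!\langle P\rangle\!\rangle^o\mathbf F\,\mathsf{win}_0\to\langle\!\langle P\rangle\!\rangle^o\mathbf F\,\mathsf{win}_1\bigr),\\
\theta_s&=\mathsf{on}\to\bigl(\langle\!\langle P^+\rangle\!\rangle^s\mathbf X\,\mathsf{win}_0\to\langle\!\langle P^+\rangle\!\rangle^s\mathbf X\,\mathsf{win}_1\bigr).
\end{aligned}
$$
Every $z$ occurs in an initial state of $\mathcal S(\Phi_0,\Phi_1)$ with either value of $\mathsf{on}$. By Lemma 2 and (2), this system satisfies $\theta_o$ iff $w\in L$, and likewise for $\theta_s$. The formulas belong to $\mathrm{ATL}_o$ and $\mathrm{CL}_s$, respectively, and depend on neither $L$ nor $w$. ∎

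Neither many agents nor many initial states are essential.

**Corollary 1.** *For each logic in Theorem 2, there is a fixed formula for which hardness holds on nondeterministic systems with four agents and one initial state.*

*Proof.* Delete the conjuncts of $\mathit{Trn}$ that set $Y$, and all challengers except $C$. The next question is now chosen nondeterministically, and the proof of Lemma 2 still applies.

Next add a variable $\mathsf{start}$, observed by everyone. Let the only initial state have $\mathsf{start}$ true and all other variables false, and use the transition formula
$$\neg\mathsf{start}'\wedge(\mathsf{start}\to\mathit{Init}')\wedge(\neg\mathsf{start}\to\mathit{Trn}).$$
Every agent distinguishes the new state from all others. It is never revisited, and its successors are the old initial states. So, for $\eta\in\{o,s\}$, it satisfies $\langle\!\langle C\rangle\!\rangle^\eta\mathbf X\theta_\eta$ iff the old system satisfies $\theta_\eta$. ∎

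## 6 Related Work and Discussion

The completeness statements in Theorems 1 and 2 are due to He et al. [10, Theorems 1 and 3–5]. Our proof of Theorem 1 is close to theirs: it merges cases of their algorithm and keeps their representation of Boolean functions and question bits by agents. The substantial simplification is in Theorem 2, whose lower bounds now come from the same system as those of Theorem 1.

The lower bounds of [10] for coalition logics adapt the nested construction of Jamroga and Dix [14] for explicit systems. An explicit system has no room for one state per sequence of oracle answers. A succinct system does, which is why (2) can replace the nesting. The form of (2) is known from the extended tiling problem of Eiter, Lukasiewicz and Predoiu [6]; see also [1]. That $\mathsf P^{\mathsf{NEXP}}$-hard problem asks whether every initial condition that is solvable for one tiling system is solvable for a second.

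The membership proof of Theorem 2 applies the census technique with which Hemachandra [11] proved $\mathsf P^{\mathsf{NE}}=\mathsf{NP}^{\mathsf{NE}}$. It needs only that the truth of a coalition formula depends on the state alone, and that a given profile can be checked in exponential time. It therefore also covers the syntax of Huang et al. [13], as interpreted in [10, Section 6]. There the objective left after removing inner coalition formulas is a CTL\* formula, which can be checked by repeated use of Fact 1.

Lemma 1 is standard in substance. Its existential case corresponds to the dependency quantified Boolean formulas of Peterson, Reif and Azhar [17]. Its alternating case corresponds to results of Lohrey [15] and Hannula et al. [9], and to the alternating multi-tiling problem [2]. Comparing one prover's symbol with another's window is the familiar consistency check of multi-prover proofs [8], and the local description of a run also underlies exponential tiling problems [7].

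## 7 Conclusion

The $\mathsf{AEXP}(\mathrm{poly})$ and $\mathsf P^{\mathsf{NEXP}}$ classifications of [10] follow from one encoding of computations, one transition system and two short algorithms. The proof also shows that, for the five coalition logics, the full complexity is reached by a fixed specification. Bounding the nesting depth of formulas or the number of agents by a small constant therefore does not make succinct model checking easier.
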